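\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{organisation}{Organisation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\tq}{\widetilde q}
\newcommand{\tr}{\widetilde r}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Strichartz estimates for orthonormal families]{A short proof of the Strichartz estimates for orthonormal families of initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz estimates for orthonormal families obtained by Bez, Lee and Nakamura for the fractional Schr\"odinger, wave and Klein--Gordon equations, on the whole sharp admissible line and with the same summability exponents. Every estimate is derived from a Schatten bound at a fixed time by an elementary decomposition of the time axis. The estimates of wave type are reduced to the Klein--Gordon equation in one dimension fewer. This removes the two weighted oscillatory integral estimates which rely on cancellation between different frequency scales. The two remaining ones are proved together, by adding the absolute values of the dyadic pieces.
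\end{abstract}

\maketitle

\section{Introduction}

Given a real dispersion relation $\phi$ on $\R^d$, write $U_\phi f(t,x)=e^{it\phi(D)}f(x)$. The subject of this note is the inequality
\begin{equation}\label{e:ONS}
\bigg\|\sum_j\nu_j|U_\phi f_j|^2\bigg\|_{L^{\frac q2}_tL^{\frac r2}_x}\lesssim\|\nu\|_{\ell^\beta},
\end{equation}
in which $(f_j)_j$ is an arbitrary orthonormal family in a Sobolev space. The larger $\beta$ is, the more is gained from orthogonality. Such inequalities were introduced by Frank, Lewin, Lieb and Seiringer \cite{FLLS}, and they control the density of a system of many fermions. Bez, Lee and Nakamura \cite{BLN} proved \eqref{e:ONS} for all sharp admissible exponents in the case of the fractional Schr\"odinger, wave and Klein--Gordon equations. Our aim is to give a much shorter proof of their result.

\subsection{Classical Strichartz estimates}
Let $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\alpha\in\R\setminus\{0,1\}$. We consider the following four cases.
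\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll|ccccc}
&&\phi(\xi)&\Psi(\xi)&\sigma&a&\\ \hline
\text{(S)}&\text{fractional Schr\"odinger}&|\xi|^\alpha&|\xi|&\frac d2&\frac{d(2-\alpha)}2&d\ge1\\
\text{(KS)}&\text{Klein--Gordon}&\jb\xi&\jb\xi&\frac d2&\frac{d+2}2&d\ge1\\
\text{(W)}&\text{wave}&|\xi|&|\xi|&\frac{d-1}2&\frac{d+1}2&d\ge2\\
\text{(KW)}&\text{Klein--Gordon}&\jb\xi&\jb\xi&\frac{d-1}2&\frac{d+1}2&d\ge2
\end{array}
\]
A pair $(q,r)\in[2,\infty]\times[2,\infty)$ is called \emph{sharp $\sigma$-admissible} if $\frac1q=\sigma(\frac12-\frac1r)$. The data are measured in the norm $\|f\|_{\mathcal H^s}=\|\Psi(D)^sf\|_{L^2}$, so that $\mathcal H^s$ is $\dot H^s$ or $H^s$, and we assume
\begin{equation}\label{e:s}
s=a\big(\tfrac12-\tfrac1r\big)\ \text{ in (S), (W)},\qquad s\ge a\big(\tfrac12-\tfrac1r\big)\ \text{ in (KS), (KW)}.
\end{equation}
For such exponents the classical Strichartz estimate reads
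\begin{equation}\label{e:classical}
\|U_\phi f\|_{L^q_tL^r_x}\lesssim\|f\|_{\mathcal H^s}.
\end{equation}
It follows by applying the theorem of Keel and Tao \cite{KT} to the Littlewood--Paley pieces of $f$; see also \cite{COX} for (S) and \cite{MNO} for (KS) and (KW). By the triangle inequality, \eqref{e:classical} is equivalent to \eqref{e:ONS} with $\beta\le1$. We shall quote \eqref{e:classical} only for $q=2$, where no $\beta>1$ is possible.

\subsection{Orthonormal families -- earlier work}
For the Schr\"odinger equation, \eqref{e:ONS} was proved with the optimal exponent $\beta=\frac{2r}{r+2}$ in \cite{FLLS} for $r\le q$, and by Frank and Sabin \cite{FS} for $r<\frac{2(d+1)}{d-1}$. The latter paper also treats the wave and Klein--Gordon equations when $r\le q$.

The proof in \cite{BLN} interpolates the Frank--Sabin family of space-time multipliers $(\tau-\phi(\xi))_+^z/\Gamma(z+1)$, modified by a weight in $\xi$, and uses the Hardy--Littlewood--Sobolev inequality in Lorentz spaces. This works in a window of exponents, and two further interpolations give the rest of the line. Most of the effort goes into four weighted oscillatory integral estimates, one for each row of the table. In the rows (W) and (KW) the dyadic pieces of these integrals are not absolutely summable with a uniform bound. The estimates depend on cancellation produced by an imaginary power of the weight, and they degenerate as that power tends to zero.

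Abstract theorems deriving \eqref{e:ONS} from an energy estimate and a dispersive estimate were later proved in \cite{Hoshiya,FMSW,HT}, and Hadama and Toyoshima \cite{HT} reach the critical exponent $\beta=\frac q2$ in that setting. Unless $\phi(\xi)=|\xi|^2$, the hypotheses of these theorems hold in our cases only after localisation in frequency. Feng, Lee and Lee \cite{FLL} have extended (S) with $\alpha>0$, (W) and (KW) to fractal sets of times. They interpolate an analytic family containing a weight in time, and use fractional integration on both boundary lines.

\subsection{Main result}
Let $r_\sigma=\frac{2(2\sigma+1)}{2\sigma-1}$, with $r_{1/2}=\infty$. Thus $r_\sigma=\frac{2(d+1)}{d-1}$ if $\sigma=\frac d2$, and $r_\sigma=\frac{2d}{d-2}$ if $\sigma=\frac{d-1}2$. The following statement comprises Theorems 1.4--1.7 in the arXiv version of \cite{BLN}.

\begin{theorem}[Bez--Lee--Nakamura]\label{t:main}
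In each of the four cases, let $(q,r)$ be sharp $\sigma$-admissible and let $s$ satisfy \eqref{e:s}.
\begin{enumerate}
\item[$(i)$] If $2\le r<r_\sigma$, then \eqref{e:ONS} holds for all orthonormal families in $\mathcal H^s$ with $\beta=\frac{2r}{r+2}$. In the cases \textup{(S)} and \textup{(KS)} it fails for every larger $\beta$.
\item[$(ii)$] If $r\ge r_\sigma$, then \eqref{e:ONS} holds for all orthonormal families in $\mathcal H^s$ with any $\beta<\frac q2$, and it fails for $\beta>\frac q2$.
\end{enumerate}
\end{theorem}

As usual, $U_\phi f$ is first defined when $\widehat f$ has compact support away from the origin, and is then extended by continuity. With this convention the hypothesis $\frac dr+\frac\alpha q<d$, made in \cite{BLN} for (S), is not needed.

On the sharp admissible line, $r<r_\sigma$ is equivalent to $\frac{2r}{r+2}<\frac q2$. The positive assertions of the theorem therefore say that \eqref{e:ONS} holds whenever
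\begin{equation}\label{e:beta}
\beta\le\frac{2r}{r+2}\qquad\text{and}\qquad\beta<\frac q2,
\end{equation}
and we prove them in this form. We do not revisit the non-sharp admissible estimates, the Lorentz refinements or the non-radial phases in \cite{BLN}. Nor do we address the conjecture in \cite{BKS} that $(i)$ can be improved for the wave equation.

\subsection{Outline of the proof}
There are three ingredients.

The first is a Schatten bound for integral operators in the time variable (Proposition \ref{p:time}). It reduces the whole range \eqref{e:beta} to an estimate at a fixed time, and its proof uses only the H\"older and triangle inequalities. We cut the time axis into intervals of equal mass, as Christ and Kiselev do \cite{CK}. Versions of their lemma in Schatten classes are known (see \cite{BHS}), and orthogonality of blocks is also exploited in \cite{HT,FLL}. Here the decomposition serves to bound the full operator and not its retarded part, and the resulting geometric series converges exactly when $\beta<\frac q2$.

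The second is the main new point. After a Fourier transform in $x_d$, the flows in (W) and (KW) become Klein--Gordon flows on $\R^{d-1}$ whose mass depends on $\xi_d$. These decay at the required rate $|t|^{-(d-1)/2}$, with a loss of a factor $|\xi_d|^{-1}$. We move this factor into the weights of the dual estimate, which thereby become operator-valued, and there it costs nothing. The passage between the two equations by adding a variable is classical. The use of operator-valued weights to gain a dimension is borrowed from the work of Laptev and Weidl \cite{LW} on Lieb--Thirring inequalities.

Only the oscillatory integrals for (S) and (KS) then remain, and the third ingredient is a single short argument for both. It combines the analysis of one dyadic piece of a radial integral, as in Guo, Peng and Wang \cite{GPW}, with the fact that only boundedly many pieces can be stationary. That fact is used for power-like phases in \cite{KPV,BLN}.

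\begin{organisation}
Section \ref{s:prelim} collects the standard facts that we use. The oscillatory integral is estimated in Section \ref{s:osc}. The positive assertions of Theorem \ref{t:main} are proved in Section \ref{s:proof}, and the negative ones in Section \ref{s:nec}.
\end{organisation}

\section{Notation and preliminaries}\label{s:prelim}

Implicit constants depend only on $d$, $\alpha$, the exponents and the bump function $\psi$ fixed below. For $q\ge2$ we set $\frac1{\tq}=\frac12-\frac1q$, and similarly for $r$. A \emph{step function} is a finite linear combination of indicator functions of bounded rectangular boxes. We identify a radial function with its profile, and a function with the operator of multiplication by it.

\subsection{Schatten spaces}
Throughout, $H$ is a separable Hilbert space. The Schatten norm $\|\cdot\|_{\C^p}$ is the $\ell^p$ norm of the singular values, and $\|\cdot\|_{\C^\infty}$ is the operator norm. We refer to \cite[Chapter 2]{Simon} for its basic properties. These include H\"older's inequality, the identities $\|S\|_{\C^{2p}}^2=\|S^*S\|_{\C^p}=\|SS^*\|_{\C^p}$, monotonicity on positive operators, and lower semicontinuity under weak convergence.

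We also use the three lines theorem in the following form \cite[Theorem 2.9]{Simon}. Let $Z(z)$ be a uniformly bounded, weakly continuous family of operators on the strip $0\le\operatorname{Re}z\le1$, analytic in the interior. Then, for $2<p<\infty$,
\begin{equation}\label{e:threelines}
\|Z(\tfrac2p)\|_{\C^p}\le\sup_{\kappa\in\R}\|Z(i\kappa)\|_{\C^\infty}^{1-\frac2p}\ \sup_{\kappa\in\R}\|Z(1+i\kappa)\|_{\C^2}^{\frac2p}.
\end{equation}

\subsection{Duality}
We need one half of the duality principle of Frank and Sabin \cite{FS}.

\begin{lemma}\label{l:dual}
Let $2<q,r<\infty$ and $1<\beta<\infty$, and let $T:L^2(\R^d)\to L^\infty(\R^{1+d})$ be bounded. Suppose that for every step function $W\ge0$ on $\R^{1+d}$ the operator $S=WT:L^2(\R^d)\to L^2(\R^{1+d})$ satisfies
\[
\|SS^*\|_{\C^{\beta'}}\le C_0\|W\|_{L^{\tq}_tL^{\tr}_x}^2.
\]
Then $\|\sum_j\nu_j|Tg_j|^2\|_{L^{q/2}_tL^{r/2}_x}\le C_0\|\nu\|_{\ell^\beta}$ for all finite orthonormal families $(g_j)_j$ in $L^2(\R^d)$ and all $\nu_j\ge0$.
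\end{lemma}

\begin{proof}
By H\"older's inequality for traces,
\[
\iint W^2\sum_j\nu_j|Tg_j|^2=\sum_j\nu_j\jb{S^*Sg_j,g_j}\le\|\nu\|_{\ell^\beta}\|SS^*\|_{\C^{\beta'}}.
\]
Take the supremum over $W$, noting that $\tq/2=(q/2)'$ and $\tr/2=(r/2)'$.
\end{proof}

\subsection{Dyadic decomposition}
Fix a non-negative $\psi\in C_c^\infty(\frac12,2)$ such that $\sum_{k\in\mathbb Z}\psi(2^{-k}\rho)=1$ for $\rho>0$, and put $\chi_N=\sum_{|k|\le N}\psi(2^{-k}\,\cdot)$.

\subsection{Van der Corput's lemma and the sphere}
Let $\theta$ be smooth and real on $[\frac12,2]$, let $b\in C_c^\infty(\frac12,2)$, and put $J=\int e^{i\theta}b$. Then, for $L>0$ and $n\ge1$ (see \cite[Chapter VIII]{Stein}),
\begin{align}
|J|&\lesssim L^{-n}\|b\|_{C^n}&&\text{if $|\theta'|\gtrsim L$ and $|\theta^{(j)}|\lesssim L$ for $2\le j\le n+1$},\label{e:nonstat}\\
|J|&\lesssim L^{-1}\|b\|_{C^1}&&\text{if $|\theta'|\gtrsim L$ and $\theta'$ is monotonic},\label{e:vdc1}\\
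|J|&\lesssim L^{-\frac12}\|b\|_{C^1}&&\text{if $|\theta''|\gtrsim L$}.\label{e:vdc2}
\end{align}
We also recall \cite[Theorem 1.2.1]{Sogge} that
\begin{equation}\label{e:sphere}
\int_{\mathbb S^{n-1}}e^{ix\cdot\omega}\dd\omega=\sum_\pm e^{\pm i|x|}h_\pm(|x|),\qquad|h_\pm^{(j)}(v)|\le C_j(1+v)^{-\frac{n-1}2-j},
\end{equation}
for $v\ge0$ and $j\ge0$. When $n=1$ this holds with $h_\pm=1$.

\section{A weighted oscillatory integral estimate}\label{s:osc}

The following is the only oscillatory integral estimate in the paper.

\begin{proposition}\label{p:osc}
Let $n\ge1$, and let $(\phi(\rho),m(\rho))$ be either $(\rho^\alpha,\rho^{n(\alpha-2)/2})$ or $(\jb\rho,\jb\rho^{-(n+2)/2})$. Then
\[
\bigg|\int_{\R^n}e^{i(x\cdot\xi+t\phi(|\xi|))}\,m(|\xi|)^{1+i\kappa}\chi_N(|\xi|)\dd\xi\bigg|\lesssim\jb\kappa^n|t|^{-\frac n2}
\]
uniformly in $x\in\R^n$, $t\ne0$, $\kappa\in\R$ and $N$.
\end{proposition}

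\begin{proof}
For both pairs, $\phi'$ and $\phi''$ have no zeros in $(0,\infty)$, each of $|\phi'|$, $|\phi''|$, $m$ varies by at most a bounded factor on any interval $[\lambda/4,4\lambda]$, and
\[
|\phi^{(j+1)}|\lesssim\rho^{-j}|\phi'|,\qquad|m^{(j)}|\lesssim\rho^{-j}m,\qquad m^2\sim|\phi'/\rho|^{n-1}|\phi''|.
\]
For $\lambda\in2^{\mathbb Z}$ put $A_\lambda=|t|\lambda|\phi'(\lambda)|$ and $B_\lambda=|t|\lambda^2|\phi''(\lambda)|$. Then $B_\lambda\lesssim A_\lambda$ and
\begin{equation}\label{e:AB}
\lambda^nm(\lambda)\sim|t|^{-\frac n2}A_\lambda^{\frac{n-1}2}B_\lambda^{\frac12}.
\end{equation}
For the first pair $A_\lambda\sim B_\lambda\sim|t|\lambda^\alpha$. For the second, $A_\lambda\sim|t|\min(\lambda^2,\lambda)$ and $B_\lambda\sim|t|\min(\lambda^2,\lambda^{-1})$. Writing $[v]=\min(v,v^{-1})^{1/2}$ and summing geometric series, we find that, uniformly in $t$,
\begin{equation}\label{e:geom}
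\sum_\lambda\big([A_\lambda]+[B_\lambda]\big)\lesssim1.
\end{equation}

By \eqref{e:sphere}, the integral in the statement has modulus at most
\[
\sum_\pm\sum_\lambda\lambda^nm(\lambda)|J_\lambda|,\qquad J_\lambda=\int e^{i\theta(\rho)}b(\rho)\dd\rho,
\]
where
\[
\theta(\rho)=t\phi(\lambda\rho)\pm\lambda|x|\rho,\qquad b(\rho)=h_\pm(\lambda|x|\rho)\Big(\frac{m(\lambda\rho)}{m(\lambda)}\Big)^{1+i\kappa}\rho^{n-1}\psi(\rho).
\]
Note that $\|b\|_{C^n}\lesssim\jb\kappa^n(1+\lambda|x|)^{-(n-1)/2}$. Fix the sign. By \eqref{e:AB} it suffices to show that the numbers
\[
M_\lambda=\jb\kappa^{-n}A_\lambda^{\frac{n-1}2}B_\lambda^{\frac12}|J_\lambda|
\]
have a bounded sum. Let $c>0$ be a small constant.

If $\lambda|x|\le cA_\lambda$, then $|\theta'|\gtrsim A_\lambda$ and $|\theta^{(j)}|\lesssim A_\lambda$ on $[\frac12,2]$. So \eqref{e:nonstat} and the trivial bound give $M_\lambda\lesssim A_\lambda^{n/2}\min(1,A_\lambda^{-n})\le[A_\lambda]$.

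If $\lambda|x|>cA_\lambda$, then $\|b\|_{C^1}\lesssim\jb\kappa^nA_\lambda^{-(n-1)/2}$. Since $|\theta''|\sim B_\lambda$ on $[\frac14,4]$, we get $M_\lambda\lesssim1$ from \eqref{e:vdc2}. Moreover, the function $t\phi'\pm|x|$ is strictly monotonic, so it has at most one zero. Hence, for all but at most five values of $\lambda$, $\theta'$ does not vanish on $[\frac14,4]$. For these $\lambda$ the bound on $\theta''$ forces $|\theta'|\gtrsim B_\lambda$ on $[\frac12,2]$, and \eqref{e:vdc1} and the trivial bound give $M_\lambda\lesssim B_\lambda^{1/2}\min(1,B_\lambda^{-1})=[B_\lambda]$.

Thus $\sum_\lambda M_\lambda\lesssim1$ by \eqref{e:geom}.
\end{proof}

\section{Strichartz estimates for orthonormal families}\label{s:proof}

We first prove two abstract results, one for the time variable and one for the space variables, and then apply them to the four cases.

\subsection{Integral operators in time}

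\begin{proposition}\label{p:time}
Let $2<u<\infty$ and $2\le\gamma<\infty$ with $\gamma>\frac u2$, and put $\delta=1-\frac2u$. Let $w\ge0$ be a bounded measurable function on $\R$ with compact support, and let $K:\R^2\to\C^\gamma(H)$ be measurable with
\[
\|K(t,t')\|_{\C^\gamma}\le w(t)\,|t-t'|^{-\delta}\,w(t').
\]
Then the operator on $L^2(\R;H)$ with kernel $K$ has $\C^\gamma$ norm at most $C_{u,\gamma}\|w\|_{L^u}^2$.
\end{proposition}

\begin{proof}
For $E\subset\R^2$ let $K_E$ be the operator with kernel $\one_EK$. The majorant of $K$ is the kernel of a bounded operator on $L^2(\R)$, so $E\mapsto K_E$ is countably additive in the weak operator topology. Hence $E\mapsto\|K_E\|_{\C^\gamma}$ is countably subadditive. If the intervals $I_j$ are pairwise disjoint, and so are the intervals $J_j$, then the operator belonging to $E=\bigcup_jI_j\times J_j$ is a direct sum, and
\begin{equation}\label{e:direct}
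\|K_E\|_{\C^\gamma}^\gamma=\sum_j\|K_{I_j\times J_j}\|_{\C^\gamma}^\gamma.
\end{equation}

\emph{Step 1: Separated intervals.} Let $I$ and $J$ be intervals at a positive distance. For $t\in I$ put $R_tF=\int_JK(t,t')F(t')\dd t'$. Then
\[
K_{I\times J}^*K_{I\times J}=\int_IR_t^*R_t\dd t,\qquad R_tR_t^*=\int_JK(t,t')K(t,t')^*\dd t'.
\]
Two applications of the triangle inequality in $\C^{\gamma/2}$ give
\[
\|K_{I\times J}\|_{\C^\gamma}^2\le\int_I\int_J\|K(t,t')\|_{\C^\gamma}^2\dd t'\dd t.
\]
Since $\frac12-\frac1u=\frac\delta2$, H\"older's inequality yields
\begin{equation}\label{e:sep}
\|K_{I\times J}\|_{\C^\gamma}\le\frac{(|I||J|)^{\delta/2}}{\operatorname{dist}(I,J)^\delta}\,\|w\|_{L^u(I)}\|w\|_{L^u(J)}.
\end{equation}

\emph{Step 2: Adjacent intervals.} We claim that if $I$ and $J$ are disjoint intervals with a common endpoint $t_0$, then
\begin{equation}\label{e:adj}
\|K_{I\times J}\|_{\C^\gamma}\lesssim\|w\|_{L^u(I\cup J)}^2.
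\end{equation}
Let $I_j$ and $J_j$ be the parts of $I$ and $J$ on which $2^j\le|t-t_0|<2^{j+1}$, and put $c_j=\|w\|_{L^u(I_j\cup J_j)}$. By \eqref{e:sep},
\[
\|K_{I_{j+l}\times J_j}\|_{\C^\gamma}\le2^{-\delta|l|/2}c_{j+l}c_j.
\]
For fixed $l$ we sum in $j$ by \eqref{e:direct}, and then we sum in $l$. This gives
\[
\|K_{I\times J}\|_{\C^\gamma}\le\sum_{l\in\mathbb Z}2^{-\delta|l|/2}\Big(\sum_j(c_{j+l}c_j)^\gamma\Big)^{\frac1\gamma}\lesssim\|(c_j)\|_{\ell^{2\gamma}}^2\le\|(c_j)\|_{\ell^u}^2,
\]
which is \eqref{e:adj}.

\emph{Step 3: Intervals of equal mass.} We may assume $\|w\|_{L^u}=1$. The function $\Phi(t)=\int_{-\infty}^tw^u$ carries the measure $w^u\dd t$ to Lebesgue measure on $[0,1]$. For a half-open dyadic interval $Q\subset[0,1)$ with left and right halves $Q^-$ and $Q^+$, let
\[
E_Q=\Phi^{-1}(Q^+)\times\Phi^{-1}(Q^-).
\]
These rectangles and their reflections in the diagonal are pairwise disjoint. Their union contains every $(t,t')$ for which $\Phi(t)$ and $\Phi(t')$ are distinct and less than $1$, so $w(t)w(t')=0$ almost everywhere outside it. By \eqref{e:adj}, $\|K_{E_Q}\|_{\C^\gamma}\lesssim|Q|^{2/u}$, and the same holds for the reflected rectangle. There are $2^k$ intervals $Q$ of length $2^{-k}$, and \eqref{e:direct} applies to them. Therefore
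\[
\|K_{\R^2}\|_{\C^\gamma}\lesssim\sum_{k\ge0}2^{\frac k\gamma}\,2^{-\frac{2k}u},
\]
and the series converges because $\gamma>\frac u2$.
\end{proof}

As a special case we obtain a weak form of Cwikel's estimate \cite{Cwikel}.

\begin{lemma}\label{l:cwikel}
Let $2<p<\infty$, let $w\ge0$ be a step function on $\R$, and let $\vartheta$ be bounded with $0\le\vartheta(\eta)\le|\eta|^{-1/p}$. Then $\|w\,\vartheta(D)\|_{\C^{2p}(L^2(\R))}\lesssim\|w\|_{L^p}$.
\end{lemma}

\begin{proof}
We have $0\le w\,\vartheta(D)^2w\le w|D|^{-2/p}w$, and the last operator has kernel $c_p\,w(y)|y-y'|^{-(1-2/p)}w(y')$. Apply Proposition \ref{p:time} with $H=\mathbb C$ and $u=\gamma=p$.
\end{proof}

\subsection{Estimates at a fixed time}
The next lemma is the usual interpolation between $\C^\infty$ and $\C^2$, as in \cite{FS}, with operator-valued weights. For $H=\mathbb C$ the norms on the right are ordinary $L^p$ norms.

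\begin{lemma}\label{l:interp}
Let $2<p<\infty$, and let $(T_z)$ be an entire family of operators on $L^2(\R^n;H)$ which is uniformly bounded for $0\le\operatorname{Re}z\le1$. Suppose that $\|T_{i\kappa}\|_{\C^\infty}\le1$, and that $T_{1+i\kappa}$ is convolution with an operator-valued function $k_\kappa$ satisfying $\|k_\kappa(x)\|_{\C^\infty(H)}\le C_1\jb\kappa^n$ for all $x\in\R^n$. Then, for step functions $G_1,G_2:\R^n\to\C^{2p}(H)$,
\[
\|G_1T_{2/p}G_2^*\|_{\C^p}\lesssim C_1^{2/p}\,\|G_1\|_{L^p(\R^n;\C^{2p})}\|G_2\|_{L^p(\R^n;\C^{2p})}.
\]
\end{lemma}

\begin{proof}
By polar decomposition we may assume $G_j(x)\ge0$. Put
\[
Z(z)=e^{z^2}G_1^{pz/2}\,T_z\,G_2^{pz/2},
\]
with the convention $0^z=0$. Then $\|Z(i\kappa)\|_{\C^\infty}\le1$. The square of the Hilbert--Schmidt norm of an integral operator is the integral of the squared Hilbert--Schmidt norm of its kernel. Hence, by H\"older's inequality in the Schatten classes of $H$,
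\begin{align*}
\|Z(1+i\kappa)\|_{\C^2}^2&\le e^{2-2\kappa^2}\iint\big\|G_1(x)^{\frac p2}k_\kappa(x-y)G_2(y)^{\frac p2}\big\|_{\C^2}^2\dd x\dd y\\
&\lesssim C_1^2\prod_{j=1}^2\int\big\|G_j(x)^{\frac p2}\big\|_{\C^4}^2\dd x=C_1^2\prod_{j=1}^2\int\|G_j(x)\|_{\C^{2p}}^p\dd x.
\end{align*}
The claim now follows from \eqref{e:threelines}.
\end{proof}

\begin{proposition}\label{p:fixed}
In each of the four cases there are functions $0\le\omega_N\le1$, compactly supported in $\R^d\setminus\{0\}$ and tending to $1$ almost everywhere, such that for $2<p<\infty$, $t\ne0$ and all step functions $W_1,W_2\ge0$ on $\R^d$,
\begin{equation}\label{e:fixed}
\big\|W_1\,\big(e^{it\phi}\,\Psi^{-2a/p}\omega_N\big)(D)\,W_2\big\|_{\C^p}\lesssim|t|^{-\frac{2\sigma}p}\|W_1\|_{L^p}\|W_2\|_{L^p},
\end{equation}
uniformly in $N$.
\end{proposition}

\begin{proof}[Proof in the cases \textup{(S)} and \textup{(KS)}]
Take $n=d$, $H=\mathbb C$, $G_j=W_j$, $\omega_N(\xi)=\chi_N(|\xi|)$ and
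\[
T_z=\big(e^{it\phi}\,\Psi^{-az}\omega_N\big)(D).
\]
Here $\Psi^{-a}$ is the weight $m$ of Proposition \ref{p:osc}. Thus Lemma \ref{l:interp} applies with $C_1\lesssim|t|^{-d/2}$, and it gives \eqref{e:fixed}.
\end{proof}

\begin{proof}[Proof in the cases \textup{(W)} and \textup{(KW)}]
Take $n=d-1$ and $H=L^2(\R)$. Write $x=(x',y)$ and $\xi=(\xi',\eta)$ in $\R^n\times\R$, so that $L^2(\R^d)=L^2(\R^n;H)$. Let $\mu=|\eta|$ in (W) and $\mu=\jb\eta$ in (KW). In both cases
\[
\phi(\xi)=\Psi(\xi)=\mu\jb{\xi'/\mu},\qquad\mu\ge|\eta|,\qquad\sigma=\tfrac n2,\qquad a=\tfrac{n+2}2.
\]
Let $\zeta_N(\eta)$ be the indicator function of $\{N^{-1}\le|\eta|\le N\}$, and define
\[
\omega_N(\xi)=\chi_N(|\xi'|/\mu)\,\zeta_N(\eta),\qquad T_z=\big(e^{it\phi}\,(|\eta|\Psi^{-a})^z\,\omega_N\big)(D).
\]
The operator $T_{1+i\kappa}$ is a convolution in $x'$, and its kernel $k_\kappa(x')$ is a Fourier multiplier on $H$. After the substitution $\xi'\mapsto\mu\xi'$, the modulus of the symbol of $k_\kappa(x')$ at $\eta$ is seen to be
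\[
\frac{\zeta_N(\eta)\,|\eta|\,\mu^{n-a}}{(2\pi)^n}\,\bigg|\int_{\R^n}e^{i(\mu x'\cdot\xi'+\mu t\jb{\xi'})}\jb{\xi'}^{-\frac{n+2}2(1+i\kappa)}\chi_N(|\xi'|)\dd\xi'\bigg|.
\]
By the Klein--Gordon case of Proposition \ref{p:osc}, this is
\[
\lesssim\jb\kappa^n\,|\eta|\,\mu^{\frac n2-1}\,|\mu t|^{-\frac n2}\le\jb\kappa^n|t|^{-\frac n2}.
\]
So Lemma \ref{l:interp} applies with $C_1\lesssim|t|^{-\sigma}$.

It remains to undo the factor $|\eta|^{2/p}$ in $T_{2/p}$. Put $\vartheta(\eta)=|\eta|^{-1/p}\zeta_N(\eta)$, and let $G_j(x')$ be the operator $W_j(x',\cdot)\,\vartheta(D_y)$ on $H$. Then $G_1T_{2/p}G_2^*$ is precisely the operator in \eqref{e:fixed}, and Lemma \ref{l:cwikel} gives
\[
\int_{\R^n}\|G_j(x')\|_{\C^{2p}}^p\dd x'\lesssim\int_{\R^n}\|W_j(x',\cdot)\|_{L^p(\R)}^p\dd x'=\|W_j\|_{L^p(\R^d)}^p.
\]
Thus \eqref{e:fixed} follows from Lemma \ref{l:interp}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} (sufficiency part)}
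Assume \eqref{e:beta}. If $r=2$, then $q=\infty$ and $\beta\le1$, and \eqref{e:ONS} follows from conservation of the $L^2$ norm. If $q=2$, then $\beta<1$, and \eqref{e:ONS} follows from \eqref{e:classical}. So let $2<q,r<\infty$. Increasing $\beta$ if necessary, we may assume $\beta>1$. Then \eqref{e:beta} and admissibility can be rewritten as
\begin{equation}\label{e:dualexp}
2<\tr\le\beta'<\infty,\qquad\beta'>\frac{\tq}2,\qquad\frac{2\sigma}{\tr}=1-\frac2{\tq}.
\end{equation}

Let $\mathcal U=U_\phi\Psi(D)^{-s}$ and $\mathcal U_N=U_\phi(\Psi^{-s}\omega_N^{1/2})(D)$. Fix a step function $W\ge0$ on $\R^{1+d}$, and put $S=W\mathcal U_N$ and $w(t)=\|W(t,\cdot)\|_{L^{\tr}}$. Suppose first that $s=a/\tr$. On $L^2(\R;L^2(\R^d))$ the operator $SS^*$ has the piecewise continuous kernel
\[
K(t,t')=W(t,\cdot)\,\big(e^{i(t-t')\phi}\,\Psi^{-2a/\tr}\omega_N\big)(D)\,W(t',\cdot).
\]
By Proposition \ref{p:fixed} with $p=\tr$,
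\[
\|K(t,t')\|_{\C^{\beta'}}\le\|K(t,t')\|_{\C^{\tr}}\lesssim w(t)\,|t-t'|^{-2\sigma/\tr}\,w(t').
\]
In view of \eqref{e:dualexp}, Proposition \ref{p:time} applies with $u=\tq$ and $\gamma=\beta'$, and gives
\[
\|SS^*\|_{\C^{\beta'}}\lesssim\|W\|_{L^{\tq}_tL^{\tr}_x}^2.
\]
In (KS) and (KW), increasing $s$ composes $S$ with a contraction, so this bound holds for every $s$ allowed by \eqref{e:s}. By Lemma \ref{l:dual},
\begin{equation}\label{e:trunc}
\bigg\|\sum_j\nu_j|\mathcal U_Ng_j|^2\bigg\|_{L^{\frac q2}_tL^{\frac r2}_x}\lesssim\|\nu\|_{\ell^\beta}
\end{equation}
for finite orthonormal families $(g_j)_j$ in $L^2$ and $\nu_j\ge0$, uniformly in $N$.

Finally we let $N\to\infty$. If $g\in L^2$ and $\widehat g$ has compact support away from the origin, then $\mathcal U_Ng\to\mathcal Ug$ pointwise. By \eqref{e:trunc} for a single function and Fatou's lemma, $\mathcal U$ extends to a bounded operator from $L^2$ to $L^q_tL^r_x$. Hence $\mathcal U_Ng=\mathcal U\,\omega_N^{1/2}(D)g\to\mathcal Ug$ in $L^q_tL^r_x$ for every $g\in L^2$, and \eqref{e:trunc} holds with $\mathcal U$ in place of $\mathcal U_N$. Infinite families and complex coefficients are handled by replacing $\nu_j$ with $|\nu_j|$ and using monotone convergence. Taking $g_j=\Psi(D)^sf_j$ gives \eqref{e:ONS}. \qed

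\section{Necessary conditions}\label{s:nec}

For completeness we prove the negative assertions of Theorem \ref{t:main}. The examples are essentially those of \cite{BHLNS,BLN}. We keep the notation $\mathcal U=U_\phi\Psi(D)^{-s}$, and we test \eqref{e:ONS} on $f_j=\Psi(D)^{-s}g_j$ and $\nu_j=1$, where $(g_j)_j$ is a finite orthonormal family in $L^2$.

\begin{proposition}
In each of the four cases, \eqref{e:ONS} implies $\frac d\beta\ge\frac2q+\frac{2d}r$ and $\beta\le\frac q2$.
\end{proposition}

If $(q,r)$ is sharp $\frac d2$-admissible, the first condition reads $\beta\le\frac{2r}{r+2}$. So the proposition completes the proof of Theorem \ref{t:main}.

\begin{proof}
For large $R$, choose $\sim R^d$ disjoint cubes $Q_j$ of side $R^{-1}$ in $\{1\le|\xi|\le2\}$. Let $g_j$ be the unit vector with $\widehat g_j$ a positive multiple of $\one_{Q_j}$. If $|x|,|t|\le cR$ with $c$ small, then $x\cdot\xi+t\phi(\xi)$ varies by at most $1$ on each $Q_j$, and so $|\mathcal Ug_j(t,x)|\gtrsim R^{-d/2}$. Hence $\sum_j|\mathcal Ug_j|^2\gtrsim1$ on this set, and \eqref{e:ONS} gives $R^{2/q+2d/r}\lesssim R^{d/\beta}$. Letting $R\to\infty$ proves the first condition.

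For the second, we may assume $q<\infty$. The profile $\phi$ is strictly monotonic on $[1,2]$. Put $L=2\pi/|\phi(2)-\phi(1)|$, and let $g$ be a unit vector such that $|\widehat g(\xi)|^2$ is a multiple of $|\phi'(|\xi|)|\,|\xi|^{1-d}\one_{[1,2]}(|\xi|)$. Let $g_j=e^{-ijL\phi(D)}g$ for $1\le j\le N$. In polar coordinates, $\jb{g_j,g_k}$ is a multiple of $\int_{\phi(1)}^{\phi(2)}e^{-i(j-k)L\tau}\dd\tau$, so the $g_j$ are orthonormal. Also $\mathcal Ug_j(t)=\mathcal Ug(t-jL)$. Keeping only the $j$th term of the sum when $t\in[jL,(j+1)L]$, we see that the left-hand side of \eqref{e:ONS} is at least
\[
\bigg(N\int_0^L\|\mathcal Ug(t)\|_{L^r}^q\dd t\bigg)^{\frac2q}\gtrsim N^{\frac2q}.
\]
The right-hand side is $N^{1/\beta}$, and letting $N\to\infty$ gives $\beta\le\frac q2$.
\end{proof}

\end{document}
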